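# The approximation threshold of the dynamic time warping mean is √N

Claude

*Autonomous unpublished manuscript*

**Abstract.** DTW-Mean asks for a time series that minimizes the sum of squared dynamic time warping distances to given series. Bulteau, Froese and Niedermeier proved that it is NP-hard to solve exactly. Its approximability remained open: no approximation scheme was ruled out, and the available polynomial-time guarantee was linear in the series length. We determine the threshold. For inputs with $N$ points in total, we give a deterministic polynomial-time $O(\sqrt N)$-approximation, and we prove that an $N^{1/2-\varepsilon}$-approximation is NP-hard for every $\varepsilon>0$. The lower bound uses univariate series with six distinct values, and it extends to algorithms that are fixed-parameter tractable in the number of series. We also show that no constant factor is achievable for series over $\{0,1,2\}$ unless P = NP.

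## 1. Introduction

A *series* is a nonempty finite sequence of reals. A *warping path* between series $x$ and $y$ is a sequence of *cells* $(i,h)$ that goes from $(1,1)$ to $(|x|,|y|)$ with steps $(1,0)$, $(0,1)$, $(1,1)$. Its cells *match* positions of $x$ with positions of $y$. Fix integers $p,q\ge1$, put $\theta=q/p$, and let

$$D(x,y)=\min_P\sum_{(i,h)\in P}|x[i]-y[h]|^p,$$

where $P$ ranges over warping paths. Given a list of rational series $x_1,\dots,x_k$, the **$(p,q)$-mean problem** asks for a series $z$, of any length, that minimizes

$$F(z)=\sum_{j=1}^k D(z,x_j)^{\theta}.$$

**DTW-Mean** is the case $p=q=2$, so $\theta=1$. We write $n=\max_j|x_j|$ and $N=\sum_j|x_j|$. Hidden constants may depend on $p$ and $q$.

### Previous results

In practice DTW-Mean is solved by heuristics without guarantees, such as DBA [12]. The following was known.

- **Exact computation.** Brill et al. [1] gave an $O(n^{2k+1}2^kk)$-time algorithm. Bulteau, Froese and Niedermeier [4] proved NP-hardness and W[1]-hardness in $k$, even for binary inputs. They also excluded time $f(k)n^{o(k)}$ under the Exponential Time Hypothesis (ETH). Buchin, Driemel and Struijs [2] proved the same for all $p,q$, using three values.
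- **Hardness of approximation.** The inapproximability factor noted in [2] tends to $1$ as the instance grows. Buchin, Driemel, van Greevenbroek, Psarros and Rohde [3] explicitly leave hardness of approximation open.
- **Approximation algorithms.** The weak triangle inequality of Lemire [10], as extended in [3], implies that the best input series is a $4n$-approximation for DTW-Mean. I know of no asymptotically better polynomial-time guarantee. In terms of $N$, this ratio is $N^{1-o(1)}$ when $k$ grows slowly. If the mean is restricted to length $\ell$, constant factors are achievable in time exponential in $\ell$ [3], and polynomial factors in polynomial time for the median objective [5].

### New results

**Theorem 1.** There is a deterministic polynomial-time algorithm that outputs a list of series with the following property. For every series $z$, the list contains a series $z'$ with

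$$D(z',x_j)\le O(\sqrt N)\cdot D(z,x_j)\qquad\text{for all } j .$$

Consequently, DTW-Mean has an $O(\sqrt N)$-approximation, and the $(p,q)$-mean has an $O(N^{\theta/2})$-approximation.

The guarantee holds for each input series separately, so it also covers weighted means and the objective $\max_jD(z,x_j)$. The proof works in every metric space, in particular for multivariate series.

**Theorem 2.** Let $0<\varepsilon<\theta/2$. The following hold for the $(p,q)$-mean, even for integer series of equal length with six distinct values in total.

1. Approximation within $N^{\theta/2-\varepsilon}$ is NP-hard.
2. Let $f,g$ be computable. Ratio $g(k)N^{\theta/2-\varepsilon}$ is not achievable in time $f(k)N^{O(1)}$ unless FPT = W[1]. It is not achievable in time $f(k)N^{o(k)}$ unless ETH fails.
3. For some constant $C$, ratio $N^{\theta/2}/(\log N)^C$ is not achievable in polynomial time for all large $N$ unless ETH fails.

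Thus, under ETH, the best polynomial-time ratio for DTW-Mean is $\sqrt N$ up to a polylogarithmic factor.

The six values in Theorem 2 depend on the instance; for $p=2$ they are $O(N^{1/4})$. Approximation remains hard when the values are fixed.

**Theorem 3.** For every constant $\gamma\ge1$, it is NP-hard to approximate the $(p,q)$-mean within $\gamma$ on series over $\{0,1,2\}$.

Three values are necessary here for DTW-Mean. For binary inputs, the best binary $z$ is computable in polynomial time [1]. It is a $2$-approximation, because a position of a real-valued mean matched to $a$ zeros and $b$ ones costs at least $ab/(a+b)\ge\min(a,b)/2$.

### Ideas and credit

The main new device in the lower bound is a small oscillation with $H$ periods, in which every value is repeated $H$ times. It takes $2H^2$ points to write down. A good mean must reproduce it, and so must spend $\Omega(H)$ positions at essentially one level. Another input series pays only $O(H)$ for these positions if it waits at the same level. At a different level it pays $\Omega(H)$ for each of them. One series can therefore force all the others to synchronize with it, and the resulting gap is about $H\approx\sqrt N$.

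The algorithm uses the same balance. It starts from one simplified input series and inserts a new value only when that value serves at least $\sqrt N$ input points. At most $\sqrt N$ values are inserted, which limits the harm they do to the other series.

Several ingredients come from earlier work. Long runs are used to force matches in [2], and by Wang [13] to encode regular expressions in lower bounds for two-series DTW. Hardness of intersecting chain regular expressions is due to Martens, Neven and Schwentick [11]; I prove the version needed here. The algorithm builds on center-star alignment [7] and on greedy simplification, which Kuszmaul [9] applied to DTW. Section 4 uses the idea from [4] of repeating a string until its shift must stabilize.

## 2. The algorithm

Write $c(a,b)=|a-b|^p$ and $\kappa=2^{p-1}$. We use only that $c$ is nonnegative and symmetric, that $c(a,a)=0$, and that

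$$c(a,b)\le\kappa\,\bigl(c(a,e)+c(e,b)\bigr).\tag{1}$$

These properties hold for the $p$-th power of any metric.

Put $s=\lceil\sqrt N\rceil$. Given an index $r$ and a number $T\ge0$, set

$$\delta=T/s,\qquad B=\kappa(1+2\kappa)T.$$

The following three steps produce a candidate $z'$.

**Step 1: simplify $x_r$.** Position $1$ of $x_r$ is a *leader*. Scanning from left to right, declare $h$ a leader if $c(x_r[h],x_r[h'])>2\kappa\delta$, where $h'$ is the previous leader. Let $y$ be the series of values at the leaders, and let $\lambda(h)$ be the number of leaders at or before $h$. Then

$$c(x_r[h],y[\lambda(h)])\le2\kappa\delta,\qquad c(y[i],y[i+1])>2\kappa\delta.\tag{2}$$

**Step 2: align each $x_j$ with $y$.** Form an acyclic multigraph on the cells $(i,h)$ with $1\le i\le|y|$ and $1\le h\le|x_j|$. Cell $(i,h)$ lies in *row* $i$ and has cost $c(y[i],x_j[h])$. There are two kinds of edges.

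- An *ordinary edge* is a warping-path step. Its weight is the cost of the cell it enters.
- For every $h'\ge h+s$ and every input value $v$ with $c(v,y[i])\le2\kappa B$, there is a *jump* with value $v$ from $(i,h)$ to $(i,h')$. Its weight is $\sum_{g=h+1}^{h'}c(v,x_j[g])$.

A *route* $R$ is a directed path from $(1,1)$ to $(|y|,|x_j|)$. Let $w(R)$ be its total edge weight plus the cost of $(1,1)$. Let $b(R)$ be the largest cost of one of its vertices.

Compute a route $R_j$ that minimizes $w(R)+s\,b(R)$. To do so, try each cell cost as a bound on $b$ and compute a shortest path through the cells that respect the bound.

**Step 3: merge.** For each $i$, list the values $v_1,\dots,v_a$ of all jumps taken in row $i$: first those of $R_1$ in order, then those of $R_2$, and so on. Put

$$Z_i=(y[i],v_1,y[i],v_2,\dots,v_a,y[i]),\qquad z'=Z_1Z_2\cdots Z_{|y|}.$$

If $a=0$, then $Z_i=(y[i])$. Route $R_j$ has at most $|x_j|/s$ jumps, so there are at most $N/s\le s$ jumps altogether.

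**Lemma 4.** For every $j$, we have $D(z',x_j)\le w(R_j)+2s\kappa\,(b(R_j)+2\kappa B)$.

*Proof.* Call the displayed copies of $y[i]$ in $Z_i$ *anchors*. To *hold* means to advance in $z'$ while staying at the current position of $x_j$. Build a warping path by following $R_j$.

- When the route enters row $i$ at $(i,h)$, match $x_j[h]$ with the first anchor of $Z_i$.
- On an ordinary edge within a row, advance in $x_j$ and stay at the current anchor.
- On a jump from $(i,h)$ to $(i,h')$, hold until the anchor just before this jump's entry $v$. Match $v$ with $x_j[h+1],\dots,x_j[h']$. Then hold for one step, reaching the next anchor.
- Before leaving row $i$, or finishing, hold until the last anchor of $Z_i$.

The cells not created by holding have total cost $w(R_j)$.

Each holding step enters a new position of $z'$ that is not the first position of any $Z_i$. There are at most $2s$ such positions. The step matches some $x_j[h]$, where $(i,h)$ is a vertex of $R_j$, with an entry $v$ of $Z_i$. Since $c(v,y[i])\le2\kappa B$, inequality (1) bounds its cost by $\kappa(b(R_j)+2\kappa B)$. ∎

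**Lemma 5.** Let $z$ be any series, let $t_j=D(z,x_j)$, and suppose $t_r\le T$. Then for every $j$,

$$w(R_j)+s\,b(R_j)=O\bigl(s\,(T+t_j)\bigr).$$

*Proof.* We construct one route with this bound. Fix optimal warping paths from $z$ to $x_r$ and to $x_j$. For a position $\tau$ of $z$, let $U_\tau$ and $J_\tau$ be the intervals matched to it in $x_r$ and $x_j$, respectively. Put

$$I_\tau=\lambda(U_\tau),\qquad e_\tau=\sum_{h\in U_\tau}c(z[\tau],x_r[h]),\qquad f_\tau=\sum_{h\in J_\tau}c(z[\tau],x_j[h]).$$

Then $\sum_\tau e_\tau\le T$ and $\sum_\tau f_\tau=t_j$. By (1) and (2), every $i\in I_\tau$ satisfies

$$c(z[\tau],y[i])\le\kappa(e_\tau+2\kappa\delta)\le B.\tag{3}$$

Since $e_\tau\le s\delta$, at most $s$ positions $h\in U_\tau$ have $c(z[\tau],x_r[h])>\delta$. By (1) and (2), at least one of any two consecutive leaders in $U_\tau$ is such a position. So $U_\tau$ contains at most $2s+1$ leaders, and

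$$|I_\tau|\le2s+2.\tag{4}$$

*A path without jumps.* Let $i_\tau=\min I_\tau$. *Piece* $\tau$ consists of the cells $(i_\tau,h)$ for $h\in J_\tau$, followed by the cells $(i,\max J_\tau)$ for $i\in I_\tau\setminus\{i_\tau\}$. The first cell of piece $\tau+1$ exceeds the last cell of piece $\tau$ by a vector in $\{0,1\}^2$. Concatenate the pieces, dropping the first cell of a piece whenever it repeats the preceding cell. The result is a warping path between $y$ and $x_j$, so it has at most $2N$ cells.

A cell $(i,h)$ of piece $\tau$ costs at most

$$\kappa\bigl(c(z[\tau],y[i])+c(z[\tau],x_j[h])\bigr).\tag{5}$$

By (3), this is at most $\kappa(B+t_j)$. Hence every route through these cells has $b=O(T+t_j)$.

If $|J_\tau|>s$, the *tail* of piece $\tau$ consists of the cells $(i_\tau,h)$ with $h\in J_\tau\setminus\{\min J_\tau\}$. Other pieces have no tail.

*Cells outside tails.* By (4), each piece has at most $3s+1$ such cells. By (3) and (5), each costs $O(e_\tau+f_\tau+\delta)$. Their total cost is therefore

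$$O\Bigl(s\sum_\tau(e_\tau+f_\tau)+N\delta\Bigr)=O\bigl(s(T+t_j)\bigr),$$

because $N\delta\le sT$.

*Tails.* Among the values $x_j[h]$ in the tail of piece $\tau$, choose $v$ minimizing $c(z[\tau],v)$.

If $c(z[\tau],v)\le B$, then $c(v,y[i_\tau])\le2\kappa B$. The tail has at least $s$ cells, so we may replace it by a jump with value $v$. By (1) and the choice of $v$, this jump has weight at most $2\kappa f_\tau$.

Otherwise $c(z[\tau],x_j[h])>B\ge c(z[\tau],y[i_\tau])$ throughout the tail. We keep the tail, and by (5) it costs at most $2\kappa f_\tau$.

The tails thus contribute at most $2\kappa t_j$ in total. ∎

**Proof of Theorem 1.** Assume that the input values are not all equal, since otherwise the problem is trivial. Let $c_{\min}$ and $c_{\max}$ be the smallest and largest positive costs between input values. Output the candidate for every $r$ and every

$$T\in\{0\}\cup\{2^ic_{\min}: i\ge0,\ 2^ic_{\min}\le2Nc_{\max}\}.$$

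The number of candidates is polynomial in the bit length of the input.

Given $z$, replace each entry by a nearest input value, obtaining $\tilde z$. By (1), the numbers $t_j=D(\tilde z,x_j)$ satisfy $t_j\le2\kappa D(z,x_j)$. If every $t_j$ exceeds $Nc_{\max}$, replace $\tilde z$ by a single input value, which decreases every $t_j$.

Let $r$ minimize $t_r$. Then $t_r=0$ or $c_{\min}\le t_r\le Nc_{\max}$, so one of the listed values satisfies $t_r\le T\le2t_r$. For this candidate, Lemmas 4 and 5 give

$$D(z',x_j)=O(s(T+t_j))=O(s\,t_j)=O(\sqrt N)\,D(z,x_j)$$

for all $j$. To approximate $F$, evaluate every candidate within a factor of two and return the best. ∎

## 3. The matching lower bound

A *chain expression* is a regular expression that is a product of factors $a^+$ (*required*) and $a^*$ (*optional*), with $a\in\{0,1,2\}$. We insist that consecutive factors have different letters and that some factor is required.

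A word matches a chain expression exactly when it has a *parse*. This is a nondecreasing, letter-preserving map from positions to factors whose image contains every required factor.

### 3.1 From chain expressions to a gap

**Lemma 6.** Let $X_1,\dots,X_k$ be chain expressions with $m$ factors in total. Let $\Delta\ge3$ be an integer and put $H=\Delta^p$. In time polynomial in $m$ and $\Delta$, one can construct series $x_1,\dots,x_k$, each of length $2mH^2$, over $\{0,1,\Delta,\Delta+1,2\Delta,2\Delta+1\}$, such that:

- **(a)** If the expressions have a common word, then some $z$ has $D(z,x_j)\le(1+3^p)mH$ for all $j$.
- **(b)** Otherwise, every $z$ has $\sum_jD(z,x_j)\ge H^2/(2\cdot3^p)$.

*Proof.* Obtain $x_j$ by replacing each factor of $X_j$ with a *block*.

- An optional factor $a^*$ becomes the single value $a\Delta$.
- A required factor $a^+$ becomes $H$ consecutive *periods*. Each period is a run of $H$ copies of $a\Delta$ followed by a run of $H$ copies of $a\Delta+1$.

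Then lengthen one run in a required block until $|x_j|=2mH^2$.

**(a)** Take a common word $w$ and a parse for each expression. For each required factor, keep one position mapped to it, and delete all other positions. The parses remain valid, and now $1\le|w|\le m$. Obtain $z$ by replacing each letter $a$ of $w$ with $H$ copies of the pair $(a\Delta,a\Delta+1)$.

Fix $j$ and consider a factor to which $u\ge1$ letters are mapped. Align its block with the corresponding part of $z$ as follows. An optional block is matched with that entire part, at cost $uH$. For a required block, match its $2H$ runs with the first $2H$ entries at cost zero, and match its last point with the remaining entries at cost $(u-1)H$. These blocks cost at most $mH$ together.

Every other block is a single point. Match it with the last position of $z$ used so far, or with the first position if none has been used. This costs at most $(2\Delta+1)^p\le3^pH$ per block, which proves (a).

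**(b)** Suppose $\sum_jD(z,x_j)<H^2/(2\cdot3^p)$, and fix optimal paths. We construct a common word.

Call a position $\tau$ of $z$ *dirty* if some input value matched to it is at distance at least $\Delta/3$ from $z[\tau]$. Otherwise call it *clean*. Each dirty position costs at least $H/3^p$, so fewer than $H/2$ positions are dirty.

Values belonging to different letters differ by at least $\Delta-1\ge2\Delta/3$. Hence all input values matched to a clean position $\tau$ belong to one letter $a(\tau)$. Consecutive blocks have different letters, so $\tau$ is matched to exactly one block $\varphi_j(\tau)$ of each $x_j$.

Let $w$ list the letters $a(\tau)$ of the clean positions in order. Each $\varphi_j$ is nondecreasing and preserves letters. It remains to show that its image contains every required block.

Fix such a block. A *witness* for one of its runs is a position of $z$ that is matched to the run and whose value is at distance less than $1/2$ from the run's value. A run without a witness costs at least $H/2^p$, so fewer than $H/2$ runs lack one. Therefore more than $H/2$ periods have witnesses for both runs.

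List these witnesses in the order of the runs. Their positions are nondecreasing. Their values lie alternately below and above $a\Delta+1/2$, where $a$ is the letter of the block, so the positions are strictly increasing. Thus more than $H$ positions of $z$ are matched to the block, and at least one of them is clean.

So every $\varphi_j$ is a parse of $w$. ∎

### 3.2 From cliques to chain expressions

In *Multicolored Clique*, the vertex set $\{1,\dots,\nu\}$ of a graph is partitioned into nonempty intervals $V_1,\dots,V_\ell$. The question is whether some clique has one vertex in each interval. This problem is NP-hard and W[1]-hard in $\ell$. Under ETH it has neither an $f(\ell)\nu^{o(\ell)}$-time algorithm nor a $2^{o(\nu)}$-time algorithm. See [6, Chapters 13–14]; the last bound follows from the sparsification lemma and the standard reduction from 3-SAT.

**Lemma 7.** Given an instance of Multicolored Clique, one can construct in polynomial time $2\ell+1$ chain expressions, each with $O(\nu^2)$ factors, that have a common word if and only if the clique exists.

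*Proof.* We use four pieces, standing for "empty", "marked", "any" and "skip":

$$\mathsf E=0^+1^+,\qquad \mathsf M=0^+1^+2^+,\qquad \mathsf A=0^+1^+2^*,\qquad \mathsf S=0^*1^*2^*.$$

Let $K=\nu(2\nu+3)$. The first expression is the *frame*

$$\mathsf E^K\,\mathsf M\,\mathsf A^\nu\,\mathsf M\,\mathsf E^K.$$

A word $w$ matching the frame splits uniquely into $2K+\nu+2$ *slots* of the form $0^+1^+2^*$. A slot is *marked* if it contains a $2$. Slots $K+1$ through $K+\nu+2$ form the *core*, and both ends of the core are marked. Vertex $u$ is *selected* if slot $K+1+u$ is marked.

*Claim.* Let $Q$ be a product of $g$ pieces from $\{\mathsf E,\mathsf M,\mathsf A\}$ that ends in $\mathsf M$ or $\mathsf A$. Such a word $w$ matches $\mathsf S^\alpha Q\,\mathsf S^\beta$ if and only if some $g$ consecutive slots match the pieces of $Q$ one by one, with at most $\alpha$ slots before them and at most $\beta$ slots after them.

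The "if" direction is immediate. For the converse, note that each slot, and each substring matched by a piece of $Q$, contains exactly one occurrence of $01$. This associates the pieces with $g$ consecutive slots. The substring of every piece but the last is followed by a $0$, so it ends where its slot ends, and the slot matches the piece. The last slot also matches its piece, because that piece is $\mathsf M$ or $\mathsf A$. Finally, one copy of $\mathsf S$ cannot cover $1$'s from two slots, which gives the bounds $\alpha$ and $\beta$. This proves the claim.

For each interval $V_i=\{a,\dots,b\}$ we add two expressions. The first is

$$\mathsf S^{K+b}\,\mathsf M\,\mathsf S^{K+\nu+1-a}.$$

By the claim, it says that some vertex of $V_i$ is selected.

For the second, given $v\in V_i$, let $C_v$ consist of $v$ and its neighbors outside $V_i$. Define

$$B_v=\mathsf A\,P_1\cdots P_\nu\,\mathsf A,$$

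where $P_u=\mathsf A$ if $u\in C_v$, and $P_u=\mathsf E$ otherwise. The second expression is

$$\mathsf S^K\,Q_i\,\mathsf S^K,\qquad\text{where } Q_i=\prod_{v\in V_i}\bigl(\mathsf E^{\nu+1}B_v\bigr).$$

We show that $w$ matches it exactly when all selected vertices lie in $C_v$ for some $v\in V_i$.

Given such a $v$, place $B_v$ on the core. Since $Q_i$ has at most $K$ pieces, the others fit on the unmarked slots on either side, and $w$ matches.

Conversely, if $w$ matches, then $Q_i$ covers the core by the claim. The marked ends of the core must meet two $\mathsf A$-pieces at distance $\nu+1$. The only such pairs are the two ends of a single $B_v$. Hence all selected vertices lie in $C_v$.

Together, the expressions say that exactly one vertex of each $V_i$ is selected and that the selected vertices are pairwise adjacent. ∎

### 3.3 Proof of Theorem 2

Compose Lemmas 7 and 6. Then $k=2\ell+1\le m=O(\nu^3)$ and $N=2kmH^2\ge\Delta$.

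In a yes-instance, some $z$ has $F(z)\le k\bigl((1+3^p)mH\bigr)^\theta$. In a no-instance, every $z$ has $D(z,x_j)\ge H^2/(2\cdot3^pk)$ for some $j$, and so $F(z)\ge\bigl(H^2/(2\cdot3^pk)\bigr)^\theta$. The ratio of these two bounds is at least

$$N^{\theta/2}/m^{c_0}\tag{6}$$

for a constant $c_0$ that depends only on $p$ and $q$. An approximation with a smaller ratio therefore decides the clique instance. It remains to choose $\Delta$.

1. Choose $\Delta=m^{O(1/\varepsilon)}$ with $\Delta^\varepsilon>m^{c_0}$. The reduction takes polynomial time, and (6) exceeds $N^{\theta/2-\varepsilon}$.
2. Assume $g\ge1$, and choose $\Delta=(g(k)m)^{O(1/\varepsilon)}$ with $\Delta^\varepsilon>g(k)m^{c_0}$. Then (6) exceeds $g(k)N^{\theta/2-\varepsilon}$, and $N=(g(k)\nu)^{O(1)}$. Since $k=2\ell+1$, the two running times become $f'(\ell)\nu^{O(1)}$ and $f'(\ell)\nu^{o(\ell)}$ for a computable $f'$.
3. Choose $\Delta=3^{\lceil\sqrt\nu\rceil}$. Then $\log N=\Theta(\sqrt\nu)$, so $m^{c_0}\le(\log N)^{O(1)}$. Time polynomial in $N$ is $2^{o(\nu)}$. ∎

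The series $z$ in Lemma 6(a) has length at most $2mH\le n$. So Theorem 2 also holds when the mean may be no longer than the input series.

## 4. Three fixed values

Notation in this section is independent of Sections 2 and 3. We first encode linear equations as the problem of covering translates of patterns. We then encode that problem in time series.

### 4.1 Equations and translates

We use Håstad's theorem [8]. Fix a prime $\mu$ and $\eta>0$, and consider systems of equations $\pm u\pm v\pm w=c\pmod\mu$, each on three distinct variables. It is NP-hard to distinguish systems in which a $1-\eta$ fraction of the equations can be satisfied from systems in which at most a $1/\mu+\eta$ fraction can.

**Lemma 8.** Fix a prime $\mu$ and $\varepsilon>0$. Consider lists of $k$ equations $u+v+c=w\pmod\mu$ with $u\in V_1$, $v\in V_2$, $w\in V_3$. Here the $V_e$ are disjoint sets of $\nu$ variables each, and each variable occurs in at most $2k/\nu$ equations. It is NP-hard to distinguish the following cases.

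- **Yes:** some assignment satisfies at least $(1-\varepsilon)k$ equations.
- **No:** every assignment satisfies at most $432k/\mu$ equations.

*Proof.* Apply Håstad's theorem with $\eta=\min(\varepsilon/216,1/\mu)$. Keep the equations with the most frequent of the eight sign patterns. Partition the variables into three parts, and keep the equations whose $e$-th variable lies in part $e$ for $e=1,2,3$. By the method of conditional expectations, we can keep a $1/27$ fraction in this step.

At least $1/216$ of the equations remain, which gives the two stated fractions. Negating all variables of a part, where necessary, gives the stated form.

Let $\nu$ be the number of remaining equations, and let $d_v$ be the number that contain $v$. Replace $v$ by copies $(v,0),\dots,(v,d_v-1)$, so that each part has $\nu$ variables. For each $(i_1,i_2,i_3)\in\{1,\dots,\nu\}^3$, write down the whole system with each variable $v$ of part $e$ replaced by $(v,i_e\bmod d_v)$.

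Each of these systems is isomorphic to the old one, so both cases are preserved. There are $k=\nu^4$ equations, and each variable occurs in at most $d_v\nu^2\lceil\nu/d_v\rceil\le2k/\nu$ of them. ∎

Fix an integer $\Gamma\ge150$, a prime $\mu>1728(32\Gamma)^3$, and $\varepsilon=\Gamma^{-\theta}$. Take an instance from Lemma 8, and put $V=V_1\cup V_2\cup V_3$ and $A=\mu\nu$.

The *pattern* of an equation $u+v+c=w$, with $0\le c<\mu$, consists of the $3\mu$ pairs

$$(u,(\mu+1)i),\qquad(v,i),\qquad(w,c+\mu i)\qquad\text{for }0\le i<\mu .$$

All second coordinates are less than $\mu^2$. The *translate* by an integer $\delta\ge0$ adds $\delta$ to each second coordinate. A set $Z\subseteq V\times\mathbb Z_{\ge0}$ *serves* the equation if it contains all but at most $\mu/2$ elements of some translate of the pattern.

**Lemma 9.**

- **(a)** In the yes case, there is a set $Z\subseteq V\times[0,2\mu(\mu+1))$ with $|Z|\le24A$ that, for at least $(1-\varepsilon)k$ equations, contains a whole translate of the pattern by some $\delta<2\mu^2$.
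- **(b)** In the no case, every $Z$ with $|Z|\le\Gamma A$ serves fewer than $k/2$ equations.

*Proof.* For an integer $g\ge0$, define three residues modulo $\mu$:

$$\alpha_1(g)\equiv g\bmod(\mu+1),\qquad\alpha_2(g)\equiv\lfloor g/(\mu+1)\rfloor,\qquad\alpha_3(g)\equiv g.$$

They satisfy $\alpha_1+\alpha_2=\alpha_3$. For $v\in V_e$, say that the pair $(v,g)$ *supports* the residue $a$ if $\alpha_e(g)\in\{a,a+1\}$.

In the translate of a pattern by $\delta$, the pairs at $u$ all support $\alpha_1(\delta)$, those at $v$ all support $\alpha_2(\delta)$, and those at $w$ all support $\alpha_3(\delta)+c$. These three residues satisfy the equation.

(a) Let $(a_v)$ be the given assignment, with $0\le a_v<\mu$. Let $Z$ consist of the pairs $(v,g)$ with $g<2\mu(\mu+1)$ that support $a_v$. On this range each $\alpha_e$ takes each value at most $4\mu$ times. So $|Z|\le8\mu\cdot3\nu=24A$. For a satisfied equation, the translate by $\delta=a_u+(\mu+1)a_v<\mu(\mu+1)$ lies in $Z$.

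(b) Let $\Lambda_v$ be the set of residues supported by at least $\mu/2$ pairs $(v,g)\in Z$. Each pair supports two residues, so

$$\sum_v|\Lambda_v|\le4|Z|/\mu\le4\Gamma\nu.$$

At most $\nu/8$ variables have $|\Lambda_v|>32\Gamma$, and they occur in at most $k/4$ equations.

Every served equation has a satisfying triple in $\Lambda_u\times\Lambda_v\times\Lambda_w$. Suppose that at least $k/2$ equations are served. Assign each variable an independent uniform element of its list, or any value if its list is empty. The expected number of satisfied equations is at least $(k/4)(32\Gamma)^{-3}>432k/\mu$, a contradiction. ∎

### 4.2 Counting mismatches

For series over $\{0,1,2\}$, let $D_0$ be the least number of cells with unequal values on a warping path. Then $D\le2^pD_0$. If $z$ is real and $\bar z$ rounds each entry to a nearest element of $\{0,1,2\}$, then $D_0(\bar z,x)\le2^pD(z,x)$. It therefore suffices to prove an arbitrarily large constant gap for $D_0$ and ternary means.

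The *condensation* $x^\circ$ replaces each maximal run of equal values in $x$ by one value. Condensing $z$ does not increase $D_0(z,x)$. Inserting one point into $x$ increases it by at most one. We need two further facts.

**(F1)** If $x^\circ$ is a subsequence of $z$, then $D_0(z,x)\le|z|-|x^\circ|$.

Indeed, match each run of $x$ with its image in $z$, and match every other position of $z$ with one neighboring point of $x$.

**(F2)** If $z=z^\circ$, then $|z|\le|x^\circ|+2D_0(z,x)$.

Indeed, an optimal path has $|z|-1$ steps that advance in $z$. At most $2D_0(z,x)$ of them touch a mismatched cell, and each of the others enters a new run of $x$.

### 4.3 Proof of Theorem 3

**Construction.** Put

$$W=\Gamma\nu,\qquad U=\Gamma A,\qquad R=4\mu^2U,\qquad G=\Gamma AR.$$

Divide a sequence of $L=3\nu RGU$ *ticks* into $R$ *rounds*. Divide each round into $3\nu$ *tracks*, one for each variable. Divide each track into $G$ *sites*, numbered $0,\dots,G-1$, of $U$ ticks each. Site $(\rho,v,g)$ is site $g$ on track $v$ in round $\rho$.

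The series $x_j$ for equation $j$ represents each tick by $G$ zeros followed by $G$ ones. For each round $\rho$ and each pair $(v,g)$ in the pattern of equation $j$, insert a *mark* after the first tick of site $(\rho,v,g)$. A mark is a run of $W$ twos. Thus $|x_j^\circ|=2L+3\mu R$, and the construction has polynomial size.

**Yes case.** Take $Z$ from Lemma 9(a). Let $z$ represent each tick by $01$. Insert one $2$ after the first tick of every site $(\rho,v,g)$ with $(v,g)\in Z$, and append $2\mu^2U$ further ticks. Then

$$|z|\le2L+R+24AR\le2L+25AR.$$

Suppose $Z$ contains the translate of pattern $j$ by $\delta<2\mu^2$. Shifting by $\delta U$ ticks embeds $x_j^\circ$ in $z$, so $D_0(z,x_j)\le25AR$ by (F1).

For each of the remaining at most $\varepsilon k$ equations, apply (F1) to $x_j$ without its marks, and then reinsert the marks. This gives $D_0(z,x_j)\le25AR+3\mu RW\le4\Gamma AR$. Since $\varepsilon=\Gamma^{-\theta}$,

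$$\sum_jD_0(z,x_j)^\theta\le(25^\theta+4^\theta)\,k\,(AR)^\theta.\tag{7}$$

**No case.** Let $z$ be ternary and condensed. Call $j$ *good* if $D_0(z,x_j)\le G/100$. Suppose, for a contradiction, that at least $9k/10$ indices are good.

By (F2) and $\Gamma\ge150$,

$$|z|\le2L+3\mu R+G/50\le2L+G/25.$$

For each good $j$, fix an optimal path. Every run of zeros or ones in $x_j$ has length $G$, so it is matched to some position of $z$ with the same value. Choose one such position as its *witness*. The witnesses are strictly increasing, so $z$ contains at least $L$ zeros and $L$ ones. Hence $z$ has at most $G/25$ twos and at most $L+G/25$ ones.

Let $h(\tau)$ be the number of ones among $z[1],\dots,z[\tau]$. Number the ticks from $1$, and number all sites consecutively from $0$. Give each position $\tau$ with $z[\tau]=2$ the *address* $\lfloor(h(\tau)-1)/U\rfloor$. Let $Z^\rho$ be the set of pairs $(v,g)$ such that the number of site $(\rho,v,g)$ is an address. These sets do not depend on $j$, and $\sum_\rho|Z^\rho|\le G/25$. Therefore:

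> (i) At most $R/25$ rounds have $|Z^\rho|>\Gamma A$.

For good $j$, let $\tau_i$ be the witness of the run of ones in tick $i$, and define the *lag* $\sigma(i)=h(\tau_i)-i$. Since $h(\tau_i)$ is strictly increasing, the lag is nondecreasing and lies in $[0,G/25]$. Call a round *steady* for $j$ if $\lfloor\sigma(i)/U\rfloor$ is constant on its ticks. As $G/U=R$:

> (ii) For good $j$, at most $R/25$ rounds are not steady.

Call a mark *missed* if it is not matched to any $2$. A missed mark costs at least $W$, and $\mu W=G/R$. Hence:

> (iii) For good $j$, at most $R/50$ rounds contain more than $\mu/2$ missed marks.

Consider a steady round $\rho$, and let $\delta\le R/25$ be the common value of $\lfloor\sigma(i)/U\rfloor$ on it. Take a mark of this round that is not missed. Suppose it lies at site number $t$, so that it follows tick $i=tU+1$. It is matched to a $2$ at a position $\tau$ with $\tau_i<\tau<\tau_{i+1}$. Thus

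$$\sigma(i)\le h(\tau)-i\le\sigma(i+1).$$

Ticks $i$ and $i+1$ are in the same round, so the address of $\tau$ is $t+\delta$. That site is on the same track as site $t$, because $\mu^2+R/25<G$. Consequently, if $\rho$ is steady for $j$ and has at most $\mu/2$ missed marks, then $Z^\rho$ serves equation $j$.

Choose $j$ and $\rho$ uniformly at random. By (i)–(iii), with probability at least

$$1-\tfrac1{10}-\tfrac1{25}-\tfrac1{25}-\tfrac1{50}=\tfrac45,$$

the set $Z^\rho$ has size at most $\Gamma A$ and serves equation $j$. So a single set of size at most $\Gamma A$ serves at least $4k/5$ equations. This contradicts Lemma 9(b).

More than $k/10$ indices are therefore not good, and

$$\sum_jD_0(z,x_j)^\theta\ge\frac k{10}\left(\frac{\Gamma AR}{100}\right)^\theta.\tag{8}$$

The ratio of (8) to (7) is $\Omega(\Gamma^\theta)$, and $\Gamma$ is an arbitrarily large constant. ∎

## 5. Remaining questions

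Theorems 1 and 2 determine the approximation exponent of DTW-Mean as a function of the input size. Three finer questions remain open.

- In terms of the maximum length $n$ alone, the exponent lies between $1/2$ and $1$. What is its value?
- Over $\{0,1,2\}$, how fast must the approximation ratio grow?
- Over $\{0,1\}$, does the real-valued mean have a polynomial-time approximation scheme?

## References

1. M. Brill, T. Fluschnik, V. Froese, B. Jain, R. Niedermeier, D. Schultz. Exact mean computation in dynamic time warping spaces. *Data Mining and Knowledge Discovery* 33, 2019. arXiv:1710.08937.
2. K. Buchin, A. Driemel, M. Struijs. On the hardness of computing an average curve. *SWAT* 2020. arXiv:1902.08053.
3. M. Buchin, A. Driemel, K. van Greevenbroek, I. Psarros, D. Rohde. Approximating length-restricted means under dynamic time warping. *WAOA* 2022. arXiv:2112.00408.
4. L. Bulteau, V. Froese, R. Niedermeier. Tight hardness results for consensus problems on circular strings and time series. *SIAM Journal on Discrete Mathematics* 34, 2020. arXiv:1804.02854.
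5. J. Conradi, B. Kolbe, I. Psarros, D. Rohde. Fast approximations and coresets for $(k,\ell)$-median under dynamic time warping. *SoCG* 2024. arXiv:2312.09838.
6. M. Cygan, F. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, S. Saurabh. *Parameterized Algorithms*. Springer, 2015.
7. D. Gusfield. Efficient methods for multiple sequence alignment with guaranteed error bounds. *Bulletin of Mathematical Biology* 55, 1993.
8. J. Håstad. Some optimal inapproximability results. *Journal of the ACM* 48(4):798–859, 2001.
9. W. Kuszmaul. Dynamic time warping in strongly subquadratic time: algorithms for the low-distance regime and approximate evaluation. *ICALP* 2019.
10. D. Lemire. Faster retrieval with a two-pass dynamic-time-warping lower bound. *Pattern Recognition* 42, 2009.
11. W. Martens, F. Neven, T. Schwentick. Complexity of decision problems for XML schemas and chain regular expressions. *SIAM Journal on Computing* 39(4):1486–1530, 2009.
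12. F. Petitjean, A. Ketterlin, P. Gançarski. A global averaging method for dynamic time warping, with applications to clustering. *Pattern Recognition* 44, 2011.
13. J. Wang. Fine-grained hardness of approximating dynamic time warping. arXiv:2610.09233, 2026.
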